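\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[Superlogarithmic shape fluctuation]
{Superlogarithmic shape fluctuation in first-passage percolation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider first-passage percolation on $\Z^d$, $d\ge2$. Zhang and Nakajima proved that the shape fluctuation at time $t$ is at least of order $\log t$. We raise this bound to $(\log t)^{1+\kappa}$, with an explicit $\kappa>0$ depending only on $d$. The bound holds in every cone, and for all convex sets simultaneously. We also obtain a lower bound of the same order for the maximal non-random fluctuation.
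\end{abstract}

\maketitle

\section{Introduction}
First-passage percolation, which goes back to Hammersley and Welsh, describes the spread of a fluid through a random medium. Let $d\ge2$, and let $E^d$ be the set of non-oriented nearest-neighbour edges of $\Z^d$. The medium is a family $\tau=\{\tau_e\}_{e\in E^d}$ of independent non-negative weights with a common distribution $F$.

By a path we mean a finite self-avoiding nearest-neighbour path; a single vertex is allowed. The passage time of a path $\gamma$ and the first passage time between $x,y\in\R^d$ are
$$T(\gamma)=\sum_{e\in\gamma}\tau_e,\qquad T(x,y)=\inf_{\gamma:[x]\to[y]}T(\gamma),$$
where $[\,\cdot\,]$ is the integer part, taken in each coordinate. A path attaining the infimum is called optimal.

When $\E\tau_e<\infty$, subadditivity gives the time constant
$$g(x)=\lim_{n\to\infty}n^{-1}\E T(0,nx),\qquad x\in\R^d,$$
and $g(x)\le\E T(0,x)$ for $x\in\Z^d$. The function $g$ is a norm if $F(0)$ is smaller than the bond percolation threshold $p_c(d)$; see \cite{Kes86,ADH}.

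\subsection{Background and related works}
Write $B(t)=\{x\in\R^d\mid T(0,x)\le t\}$ and $\B_d=\{x\in\R^d\mid g(x)\le1\}$. The shape theorem \cite{CD81} says that $t^{-1}B(t)$ approaches $\B_d$. The size of the discrepancy between $B(t)$ and $t\B_d$ is the shape fluctuation. Under an exponential moment condition it is at most $t^{1/2+o(1)}$, by Kesten \cite{Kes93} and Alexander \cite{Alex97}.

In the plane, lower bounds begin with Pemantle and Peres \cite{PP94} and Newman and Piza \cite{NP95}. For a class of smooth distributions, Chatterjee \cite{Chatt} showed that the exponent of the fluctuation from $t\B_2$ is at least $1/8$. Much less is known for $d\ge3$, and it is debated whether the fluctuation exponent vanishes in high dimensions. Zhang \cite{Zhang06} obtained the lower bound $c\log t$ for Bernoulli weights. Nakajima \cite{Nak} extended it to general weights. We need two definitions to state his result.

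\begin{Def}
For $\Gamma\subset\R^d$ and $l>0$, put
$$\Gamma_l^-=\{x\in\Gamma\mid \operatorname{dist}(x,\Gamma^c)\ge l\},\qquad \Gamma_l^+=\{x\in\R^d\mid \operatorname{dist}(x,\Gamma)\le l\},$$
with the Euclidean distance. The fluctuation of a set $A$ from $\Gamma$ inside a set $U$ is
$${\rm F}_U(A,\Gamma)=\inf\{l>0\mid \Gamma^-_l\cap U\subset A\cap U\subset\Gamma^+_l\}.$$
For $\theta\in\Sp$ and $r>0$, let $L(\theta,r)$ be the cone $\{hx\mid h\ge0,\ |x-\theta|\le r\}$.
\end{Def}

\begin{Def}[\cite{BK93}]
Let $F^-$ be the minimum of the support of $F$, and let $\vec p_c(d)$ be the oriented bond percolation threshold. We call $F$ useful if either $F^-=0$ and $\P(\tau_e=0)<p_c(d)$, or $F^->0$ and $\P(\tau_e=F^-)<\vec p_c(d)$.
\end{Def}

Every distribution without atoms is useful. The main theorem of \cite{Nak} states that, for useful $F$ with an exponential moment and for each fixed closed convex set $\Gamma\ni0$,
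\begin{equation}\label{old}
\P\big({\rm F}_{L(\theta,r)}(B(t),\Gamma)\le c\log t\big)\le C\exp(-t^c).
\end{equation}
If only $\E\tau_e^{2m}<\infty$, the right-hand side is replaced by $Ct^{-2dm}$. To our knowledge, $\log t$ has remained the best order for $d\ge3$. It is the natural limit of a proof that lowers the weights along a prescribed path. Saving time $s$ in this way has probability $e^{-Cs}$, and there are only polynomially many places to try.

The known lower bounds on the non-random fluctuation $\E T(0,x)-g(x)$ are smaller still. Nakajima \cite{Nak2} proved the bound $c(\log\log|x|)^{1/d}$ along suitable sequences. For $d=2$, Ha{\ss}ler \cite{Has} proved the bound $c\sqrt{\log|x|}$ for all $x$, for a class of absolutely continuous distributions.

\subsection{Main results}
Throughout the paper,
$$\kappa=\frac1{5d\log(5d)}.$$
In the first two theorems, the infimum runs over all closed convex sets $\Gamma\subset\R^d$.

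\begin{thm}\label{thm1}
Let $F$ be useful, and assume that $\E e^{\alpha\tau_e}<\infty$ for some $\alpha>0$. Let $\theta\in\Sp$, $r>0$ and $0<\beta<\min\{1,(d-1)/2\}$. Then there is $C>0$ such that for all $t\ge1$,
$$\P\Big(\inf_\Gamma{\rm F}_{L(\theta,r)}(B(t),\Gamma)\le(\log t)^{1+\kappa}\Big)\le C\exp(-t^\beta).$$
\end{thm}

The same order is obtained under polynomial moments.

\begin{thm}\label{thm2}
Let $F$ be useful, and assume that $\E\tau_e^{2m}<\infty$ for some $m\in\N$. Let $\theta\in\Sp$ and $r>0$. Then there is $C>0$ such that for all $t\ge1$,
$$\P\Big(\inf_\Gamma{\rm F}_{L(\theta,r)}(B(t),\Gamma)\le(\log t)^{1+\kappa}\Big)\le Ct^{-2dm}.$$
\end{thm}

The estimate behind these theorems also applies to the non-random fluctuation.

\begin{thm}\label{thm3}
Let $F$ be useful, and assume that $\E\tau_e^2<\infty$. Then for all sufficiently large $n$,
$$\max_{x\in\Z^d,\ |x|\le n}\big(\E T(0,x)-g(x)\big)\ge(\log n)^{1+\kappa}.$$
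\end{thm}

\begin{remark}
Theorem \ref{thm1} improves \eqref{old} in the order of the fluctuation. In addition, the infimum is inside the probability, so $\Gamma$ may depend on the weights. One may take $\Gamma=t\B_d$, but also the closed convex hull of $B(t)$. A local version, which needs only $\E\tau_e<\infty$, is Proposition \ref{prop:flat}.
\end{remark}

\begin{remark}
We have not optimized $\kappa$, and our method does not give a power of $t$. For $d=2$, $\Gamma=t\B_2$ and the whole plane, the result of \cite{Chatt} concerns a larger order than ours. Theorem \ref{thm3} improves the orders in \cite{Nak2,Has}, but those papers locate the point $x$ more precisely.
\end{remark}

\subsection{Notation and terminology}
From now on, $F$ is useful and $\E\tau_e<\infty$.
\begin{itemize}
\item The Euclidean norm is $|\cdot|$, and $D(x,R)$ is the closed Euclidean ball with center $x$ and radius $R$. We put $\Lambda_n=[-n,n]^d\cap\Z^d$.
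\item For $Q\subset\Z^d$, $T_Q(x,y)$ is the infimum of $T(\gamma)$ over the paths $\gamma:x\to y$ contained in $Q$.
\item Given $\nu\in\Sp$ and $b>0$, the \emph{gain} of a path $\gamma:x\to y$ is
$$S_b(\gamma)=b\,\nu\cdot(y-x)-T(\gamma).$$
For $x,y\in\Z^d$ we also set
$$S_b(x,y)=b\,\nu\cdot(y-x)-T(x,y),\qquad Y_b=\sup_{x\in\Z^d}S_b(0,x)\ge0.$$
The triangle inequality reads $S_b(x,z)\ge S_b(x,y)+S_b(y,z)$.
\item The letters $c,C$ denote positive constants that may change from line to line. Unless otherwise stated, they depend only on $d$ and $F$. They never depend on $\nu$.
\item Harris' inequality is the statement $\E[XX']\ge\E X\,\E X'$ for non-negative non-increasing functions $X,X'$ of $\tau$.
\end{itemize}

\subsection{Heuristics behind the proof}
As in \cite{Zhang06,Nak}, we try to create a protrusion at many places on the boundary. The new point is that a gain of size $s$ can be produced with probability about $e^{-\lambda s}$ with $\lambda$ as small as we like, if the path is allowed to be long.

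Let $a(\lambda)$ be the largest slope $b$ such that $\E e^{\lambda S_b(0,x)}\le1$ for all $x$. Roughly speaking, a gain $s$ at slope $a(\lambda)$ has probability $e^{-\lambda s}$. The length needed for such a gain is controlled by how fast $a$ varies near $\lambda$. We must therefore exclude that $a$ is nearly constant on an interval.

Suppose that $\mu<\lambda'<\lambda$ are close to each other and that $a(\mu)=a(\lambda')=b>a(\lambda)$. On the one hand, $b=a(\lambda')$ gives $\E e^{\mu Y_b}<\infty$. On the other hand, $b=a(\mu)$ gives $\sum_{x\in\Lambda_n}\E e^{\mu S_b(0,x)}\ge n$. Since $b>a(\lambda)$, a short path with gain $s$ starts from a given $x$ with probability about $e^{-\lambda s}$. Choose $s$ with $e^{\mu s}=n^d$. Such paths are then so rare in $\Lambda_n$ that their contributions add up, and
$$\E e^{\mu Y_b}\gtrsim n\,e^{\mu s}e^{-\lambda s}=n^{1-d(\lambda/\mu-1)}.$$
This is unbounded if $\lambda/\mu<1+1/d$, a contradiction. The quantitative form of the argument shows that $\lambda$ can be reduced by a constant factor each time the length is raised to a fixed power. At length $\ell$ we thus reach $\lambda\le(\log\ell)^{-\kappa}$, and a gain $(\log\ell)^{1+\kappa}$ has only polynomially small probability.

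The use of favourable regions which are too rare to occur by chance in a polynomial volume is inspired by the work of Junk and Lacoin \cite{JL} on directed polymers. The other borrowed tools are credited where they appear.

\section{Proof of Theorem \ref{thm1}}

\subsection{Reduction to half-spaces}
We first show that a set which is close to a large convex set has a nearly flat piece of boundary.

\begin{Def}
For $z\in\R^d$, $\nu\in\Sp$ and $R,w>0$, let $\Flat_t(z,\nu,R,w)$ be the event that every $x\in D(z,R)$ satisfies
$$\nu\cdot(x-z)\le-w\ \Longrightarrow\ x\in B(t),\qquad x\in B(t)\ \Longrightarrow\ \nu\cdot(x-z)\le w.$$
\end{Def}

Shrinking the cone can only decrease the fluctuation, so we assume $r\le1$. Fix $\zeta>0$ such that, for large $t$,
\begin{equation}\label{zeta}
(|[x]|_1+8)\,\E\tau_e\le t/2\qquad\text{whenever }|x|\le2\zeta t.
\end{equation}
Put $\sigma=\zeta rt/(2\sqrt d)$. The cube $\zeta t\theta+[-2\sigma,2\sigma]^d$ is contained in $L(\theta,r)\cap D(0,2\zeta t)$. Let $\mathcal W$ be the event that its $2^d$ corners belong to $B(t)$ and that $B(t)\subset D(0,t^d)$. Let $\mathcal N_t$ be a $t^{-1/2}$-net of $\Sp$ with at most $Ct^d$ elements.

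\begin{lem}\label{lem:convex}
Let $t$ be sufficiently large and $w=(\log t)^{1+\kappa}+1$. Suppose that $\mathcal W$ occurs and that ${\rm F}_{L(\theta,r)}(B(t),\Gamma)<w$ for some closed convex set $\Gamma$. Then $\Flat_t(z',\nu',\sqrt t,3w)$ occurs for some $z'\in\Z^d\cap D(0,3t^d)$ and $\nu'\in\mathcal N_t$.
\end{lem}

\begin{proof}
The convex set $\Gamma_w^+=\Gamma+D(0,w)$ contains the corners of the cube, and hence it contains $D(\zeta t\theta,2\sigma)$. Comparing support functions and using $w\le\sigma$, we get $D(\zeta t\theta,\sigma)\subset\Gamma$. If $h\ge0$ and $D(h\theta,\sigma)\subset\Gamma$, then $h\theta\in\Gamma_w^-\cap L(\theta,r)\subset B(t)$, so $h\le t^d$. Let $h\in[\zeta t,t^d]$ be the largest such number.

By maximality, $\partial\Gamma$ contains a point $z=h\theta+\sigma\nu$ with $\nu\in\Sp$. A supporting half-space of $\Gamma$ at $z$ also supports the ball. Therefore
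$$D(h\theta,\sigma)\subset\Gamma\subset\{x\mid\nu\cdot(x-z)\le0\}.$$
Let $x\in D(z,2\sqrt t)$. Then $x\in D(h\theta,2\sigma)\subset L(\theta,r)$. If $x\in B(t)$, then $x\in\Gamma_w^+$, so $\nu\cdot(x-z)\le w$. If $\nu\cdot(x-z)\le-2w$, then
$$|x-h\theta|^2\le\sigma^2-4\sigma w+4t\le(\sigma-w)^2,$$
so $x\in\Gamma_w^-$ and $x\in B(t)$. Thus $\Flat_t(z,\nu,2\sqrt t,2w)$ occurs.

Finally, take $z'=[z]$ and $\nu'\in\mathcal N_t$ with $|\nu'-\nu|\le t^{-1/2}$. On $D(z',\sqrt t)\subset D(z,2\sqrt t)$, the functions $\nu\cdot(x-z)$ and $\nu'\cdot(x-z')$ differ by at most $1+\sqrt d\le w$.
\end{proof}

Usefulness enters through the following result of van den Berg and Kesten.

\begin{lem}[{\cite[Lemma 5.5]{BK93}}]\label{lem:useful}
There are $\delta,\delta'>0$ such that for all $x\in\Z^d$,
$$\P\big(T(0,x)<(F^-+\delta)|x|_1\big)\le e^{-\delta'|x|_1}.$$
\end{lem}

The triangle inequality and Harris' inequality give
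\begin{equation}\label{super}
\E e^{-\lambda T(0,x)}\le\big(\E e^{-\lambda T(0,mx)}\big)^{1/m}\qquad(x\in\Z^d,\ m\in\N,\ \lambda>0).
\end{equation}
We bound the right-hand side by Lemma \ref{lem:useful} and let $m\to\infty$. This yields
\begin{equation}\label{laplace0}
\E e^{-\lambda T(0,x)}\le\exp\big(-\min\{\delta',\lambda(F^-+\delta)\}\,|x|_1\big).
\end{equation}
Since $-\lambda^{-1}\log\E e^{-\lambda\tau_e}\to F^-$ as $\lambda\to\infty$, we can fix $\lambda_0\ge1$ with
\begin{equation}\label{lambda0}
-\lambda_0^{-1}\log\E e^{-\lambda_0\tau_e}\le F^-+\delta/2.
\end{equation}
Put $c_0=\min\{\delta'/\lambda_0,F^-+\delta\}$ and $C_0=\sqrt d\,\E\tau_e$. Then
\begin{equation}\label{laplace}
\E e^{-\lambda T(0,x)}\le e^{-c_0\lambda|x|_1}\qquad(x\in\Z^d,\ 0<\lambda\le\lambda_0).
\end{equation}
In particular,
\begin{equation}\label{linear}
\P(T(0,x)\le u)\le e^{u-c_0|x|_1}\qquad(x\in\Z^d,\ u\ge0).
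\end{equation}
Hence, almost surely, all the sets $B(t)$ are bounded and optimal paths exist.

\subsection{Flat pieces are unlikely}
Set
$$\kappa_0=\frac{\log(1+\frac1{2d})}{2\log(5d)}.$$
Since $\log(1+\frac1{2d})>\frac1{2d+1}$ and $4d+2\le5d$, we have $\kappa_0>\kappa$. Fix $\kappa_1\in(\kappa,\kappa_0)$. The next lemma is the main estimate of the paper.

\begin{lem}\label{lem:key}
There are $c>0$ and $\ell_0$ with the following property. For every integer $\ell\ge\ell_0$ and every $\nu\in\Sp$, there exist $b\in[c_0,C_0]$, $s\ge c(\log\ell)^{1+\kappa_0}$ and $v\in\Lambda_\ell$ such that
\begin{enumerate}
\item[(a)] $b\le g(\nu)$,
\item[(b)] $\P(Y_b\ge s)\le1/10$,
\item[(c)] $\P\big(T_{\Lambda_\ell}(0,v)\le b\,\nu\cdot v-2s\big)\ge\ell^{-d-3}$.
\end{enumerate}
\end{lem}

In words, the best gain from a given vertex is usually below $s$, and yet a gain of $2s$ has only a polynomial cost. The proof is given in Section \ref{sec:key}. We first derive the theorem from it.

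\begin{prop}\label{prop:flat}
For each $\eta\in(0,1)$ there is $R_0$ such that for all $t\ge R\ge R_0$, $z\in\R^d$ and $\nu\in\Sp$,
$$\P\big(\Flat_t(z,\nu,R,(\log R)^{1+\kappa_1})\big)\le\exp(-R^{d-1-\eta}).$$
\end{prop}

\begin{proof}
Denote the event by $\mathcal E$. Put $w=(\log R)^{1+\kappa_1}$ and $\ell=[R^{\eta/(8d^2)}]$, and take $b,s,v$ from Lemma \ref{lem:key}. Then $s/w\to\infty$ as $R\to\infty$. All estimates below hold for large $R$, uniformly in $t,z,\nu$.

In the hyperplane through $z$ orthogonal to $\nu$, choose points $p_1,\dots,p_N\in D(z,R/2)$ at mutual distance at least $10\sqrt d\,\ell^2$, where $N\ge c(R/\ell^2)^{d-1}$. Set
$$z_i=[p_i-(w+\sqrt d)\nu],\qquad z_i'=[p_i+(w+\sqrt d)\nu],\qquad Q_i=z_i+\Lambda_{2\ell^2}.$$
The boxes $Q_i$ are disjoint and lie in $D(z,R)$. After discarding at most one of them, we may assume that $z_i\ne0$ for all $i$. We have $\nu\cdot(z_i-z)\ge-w-2\sqrt d$, and
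\begin{equation}\label{inout}
T(0,z_i)\le t<T(0,z_i')\qquad\text{on }\mathcal E.
\end{equation}
Join each of the $2d$ neighbours of $z_i$ to $z_i'$ by a deterministic path in $Q_i\setminus\{z_i\}$ with at most $Cw$ edges. By Markov's inequality there is $K=K(d,F)$ such that, with probability at least $1/2$, all these $2d$ paths have passage time at most $W:=Kw$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $\P(\tau_e>W)\ge\ell^{-2d-1}$.}
Let $V_i$ be the event that the $2d$ paths above have passage time at most $W$ and that all edges at $z_i$ have weight larger than $W$. The events $V_i$ are independent, and $\P(V_i)\ge\frac12\ell^{-2d(2d+1)}$. On $V_i$,
$$T(0,z_i)\ge\min_{|y-z_i|_1=1}T(0,y)+W\ge T(0,z_i'),$$
where $y$ runs over vertices. This is incompatible with \eqref{inout}. Hence
\begin{equation}\label{case1}
\P(\mathcal E)\le\exp\big(-\tfrac12N\ell^{-2d(2d+1)}\big).
\end{equation}

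\noindent\emph{Case 2: $\P(\tau_e>W)<\ell^{-2d-1}$.}
Put $u=b\,\nu\cdot v-2s+W$. The event in Lemma \ref{lem:key}(c) is non-empty, so $W\le u\le C\ell\le t$. We call $i$ \emph{black} if
\begin{enumerate}
\item every edge in $Q_i$ has weight at most $W$;
\item $T_{Q_i}(z_i,x)>u$ for every vertex $x$ with $|x-z_i|_\infty=\ell^2$;
\item every path $\gamma\subset Q_i$ ending at $z_i$ has $S_b(\gamma)<s$.
\end{enumerate}
Condition (1) fails with probability at most $C/\ell$. By \eqref{linear}, condition (2) fails with probability at most $C\ell^{2d}e^{C\ell-c_0\ell^2}$. Reversing a path and applying the lattice symmetry $x\mapsto z_i-x$ preserves its displacement. Thus (3) fails with probability at most $\P(Y_b\ge s)\le1/10$. So the indices are black independently, each with probability at least $3/4$. By Hoeffding's inequality,
\begin{equation}\label{manyblack}
\P(\text{fewer than $N/2$ indices are black})\le e^{-N/8}.
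\end{equation}

We now stop the growth at time $t-u$. Let $A=B(t-u)\cap\Z^d$, and say that an edge touches $A$ if it has an endpoint in $A$. Let $\mathcal F$ be the $\sigma$-field generated by $A$ and the weights of the edges touching $A$. For a finite set $A_0\ni0$, we have $A=A_0$ if and only if $T_{A_0}(0,x)\le t-u$ for all $x\in A_0$ and $T_{A_0}(0,x)+\tau_{\{x,y\}}>t-u$ for all edges $\{x,y\}$ with $x\in A_0$, $y\notin A_0$. This event depends only on the edges touching $A_0$. Define $\tau^*$ by keeping $\tau_e$ on the edges not touching $A$, and using an independent copy of $\tau$ on the edges touching $A$. It follows that $\tau^*$ has the law of $\tau$ and is independent of $\mathcal F$. We write $T^*$ for its passage times.

Call $i$ \emph{ready} if all edges in $Q_i$ touching $A$ have weight at most $W$, and there is a vertex
$$y_i\in A\cap(z_i+\Lambda_{\ell^2})\qquad\text{with}\qquad\nu\cdot(y_i+v-z)>w.$$
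We take the lexicographically first such $y_i$. The set of ready indices and the vertices $y_i$ are $\mathcal F$-measurable.

We claim that, on $\mathcal E$, every black index is ready. Take an optimal path from $0$ to $z_i$. Let $y$ be its last vertex in $A$, and let $\gamma$ be its part from $y$ to $z_i$. If $y\ne z_i$, the next vertex $y'$ has $T(0,y')>t-u$. By \eqref{inout}, the part from $y'$ to $z_i$ then has passage time less than $u$, and by (2) it stays in $z_i+\Lambda_{\ell^2-1}$. Together with (1), this gives
$$\gamma\subset z_i+\Lambda_{\ell^2},\qquad T(\gamma)\le u+W.$$
Both statements are trivial if $y=z_i$. Now (3) yields
$$b\,\nu\cdot(z_i-y)<s+u+W=b\,\nu\cdot v-s+2W.$$
Consequently,
$$\nu\cdot(y+v-z)>\frac{s-2W}{C_0}-w-2\sqrt d>w,$$
which proves the claim.

For a ready index $i$, consider the event
$$G_i^*=\{T^*_{y_i+\Lambda_\ell}(y_i,y_i+v)\le u-W\}.$$
Since $y_i+\Lambda_\ell\subset Q_i$, these events are conditionally independent given $\mathcal F$. By Lemma \ref{lem:key}(c), each has conditional probability at least $\ell^{-d-3}$. Suppose that $G_i^*$ occurs, take a path realizing it, and let $x$ be its last vertex in $A$. Then $T(0,x)\le t-u$. The edge following $x$, if there is one, has $\tau$-weight at most $W$. On all later edges, $\tau=\tau^*$. Hence
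$$T(0,y_i+v)\le(t-u)+W+(u-W)=t.$$
As $y_i+v\in D(z,R)$ and $\nu\cdot(y_i+v-z)>w$, the event $\mathcal E$ fails. Combining this with the claim and \eqref{manyblack}, we obtain
\begin{equation}\label{case2}
\P(\mathcal E)\le e^{-N/8}+\exp\big(-\tfrac12N\ell^{-d-3}\big).
\end{equation}

Both \eqref{case1} and \eqref{case2} are at most $2\exp(-cR^{d-1}\ell^{-6d^2})$. Since $\ell^{6d^2}\le R^{3\eta/4}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to consider large $t$. Choose $\eta\in(0,1)$ with $(d-1-\eta)/2>\beta$. There are polynomially many pairs $(z',\nu')$ in Lemma \ref{lem:convex}, and
$$3\big((\log t)^{1+\kappa}+1\big)\le(\log\sqrt t)^{1+\kappa_1}.$$
We apply Proposition \ref{prop:flat} with $R=\sqrt t$ to each pair. Moreover, \eqref{linear} gives $\P(B(t)\not\subset D(0,t^d))\le e^{-ct^d}$. Therefore, for large $t$,
\begin{equation}\label{general}
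\P\Big(\inf_\Gamma{\rm F}_{L(\theta,r)}(B(t),\Gamma)\le(\log t)^{1+\kappa}\Big)\le e^{-t^\beta}+2^d\max_{|x|\le2\zeta t}\P(T(0,x)>t).
\end{equation}
Up to this point, no moment beyond the first has been used.

Now choose $\alpha'>0$ so small that $\log\E e^{\alpha'\tau_e}\le\frac32\alpha'\E\tau_e$. Let $|x|\le2\zeta t$, and fix a path from $0$ to $[x]$ with $|[x]|_1$ edges. Markov's inequality for this path and \eqref{zeta} give $\P(T(0,x)>t)\le e^{-\alpha't/4}$. Since $\beta<1$, the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}
Fix $\nu\in\Sp$. For $0<\lambda\le\lambda_0$, define
$$a(\lambda)=\inf_{x\in\Z^d,\ \nu\cdot x>0}\frac{-\log\E e^{-\lambda T(0,x)}}{\lambda\,\nu\cdot x}.$$
Equivalently, $a(\lambda)$ is the largest $b$ such that
\begin{equation}\label{slope}
\E e^{\lambda S_b(0,x)}\le1\qquad\text{for all }x\in\Z^d.
\end{equation}

\begin{lem}\label{lem:a}
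The function $a$ is non-increasing, and $c_0\le a(\lambda)\le\min\{C_0,g(\nu)\}$. If moreover $\lambda\le\delta'/(F^-+\delta)$, then $a(\lambda)\ge a(\lambda_0)+\delta/2$.
\end{lem}

\begin{proof}
Monotonicity follows from Jensen's inequality, and $a(\lambda)\ge c_0$ follows from \eqref{laplace}. Jensen's inequality also gives $a(\lambda)\,\nu\cdot x\le\E T(0,x)$ for $x\in\Z^d$. Taking $x=[n\nu]$ and $n\to\infty$, we get $a(\lambda)\le g(\nu)$.

A neighbour $x$ of $0$ with $\nu\cdot x=|\nu|_\infty$ shows that
$$a(\lambda)\le\frac{-\log\E e^{-\lambda\tau_e}}{\lambda|\nu|_\infty}\le C_0.$$
By \eqref{lambda0}, the first inequality gives $a(\lambda_0)\le(F^-+\delta/2)/|\nu|_\infty$. If $\lambda\le\delta'/(F^-+\delta)$, then \eqref{laplace0} and $\nu\cdot x\le|\nu|_\infty|x|_1$ give $a(\lambda)\ge(F^-+\delta)/|\nu|_\infty$. Since $|\nu|_\infty\le1$, the last assertion follows.
\end{proof}

We need a form of the van den Berg--Kesten inequality \cite{BK85}. We include the usual edge-splitting proof.

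\begin{lem}\label{lem:BK}
Let $\Pi_1,\dots,\Pi_m$ be sets of paths. For $\gamma\in\Pi_j$, let $f_j(\gamma)$ be a non-negative non-increasing function of $T(\gamma)$, where the function may depend on $j$ and $\gamma$. Then
$$\E\sup\prod_{j=1}^mf_j(\gamma_j)\le\prod_{j=1}^m\E\sup_{\gamma\in\Pi_j}f_j(\gamma).$$
Here the first supremum is over pairwise edge-disjoint paths $\gamma_j\in\Pi_j$, and $\sup\emptyset=0$.
\end{lem}

\begin{proof}
By monotone convergence, we may assume that each $\Pi_j$ is finite. One edge $e$ at a time, we replace $\tau_e$ by independent copies $\tau_e^1,\dots,\tau_e^m$, where the $j$th path uses $\tau_e^j$. Condition on all the other variables. Let $\psi_j(r)$ be the maximum over those edge-disjoint tuples in which no path other than the $j$th uses $e$, when $e$ has weight $r$. The replacement changes the overall maximum from $\max_j\psi_j(\tau_e)$ to $\max_j\psi_j(\tau_e^j)$. Each $\psi_j$ is non-increasing, so for every $y$,
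\begin{align*}
\P\big(\max_j\psi_j(\tau_e)\le y\big)&=\min_j\P(\psi_j(\tau_e)\le y)\\
&\ge\prod_j\P(\psi_j(\tau_e)\le y)=\P\big(\max_j\psi_j(\tau_e^j)\le y\big).
\end{align*}
Thus the expectation does not decrease. Once all edges have been replaced, we drop the disjointness constraint and use independence.
\end{proof}

The next lemma upgrades \eqref{slope} to a bound on the supremum over all endpoints. The proof concatenates bridges, as is customary for self-avoiding walks \cite{HW62}.

\begin{lem}\label{lem:upper}
If $0<\mu<\lambda\le\lambda_0$ and $b=a(\lambda)$, then
$$\E e^{\mu Y_b}\le C\mu^{-d}\frac{\lambda}{\lambda-\mu}.$$
\end{lem}

\begin{proof}
Let $Y^+$ be the supremum of $S_b(\gamma)$ over the paths which start at $0$ and stay in $\{x\mid\nu\cdot x\ge0\}$. We first show that
\begin{equation}\label{halfspace}
\P(Y^+>s)\le e^{-\lambda s}\qquad(s>0).
\end{equation}
Fix $n\in\N$. For $y\in\Lambda_n$ with $\nu\cdot y>0$, let $U_y$ be the event that there is a path $\gamma:0\to y$ in $\Lambda_n$ with $S_b(\gamma)>s$, all of whose vertices $x\ne y$ satisfy $0\le\nu\cdot x<\nu\cdot y$. Suppose that we stop a path at the first vertex $y$ where its gain exceeds $s$. Since the weights are non-negative, all earlier vertices $x$ satisfy $\nu\cdot x<\nu\cdot y$. Hence $p_n:=\P(\bigcup_yU_y)$ increases to $\P(Y^+>s)$.

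Choose a total order $\prec$ on these vertices $y$ along which $\nu\cdot y$ is non-decreasing, and put $U_y'=U_y\setminus\bigcup_{y'\prec y}U_{y'}$. Define the height of an edge $\{x,x'\}$ as $\min\{\nu\cdot x,\nu\cdot x'\}$. Then $U_y'$ depends only on the edges with height in $[0,\nu\cdot y)$.

For a sequence $(y_1,\dots,y_m)$, consider the intersection over $j$ of the events $U'_{y_j}$ translated by $y_1+\dots+y_{j-1}$. These $m$ events depend on disjoint ranges of heights, so the intersection has probability $\prod_j\P(U'_{y_j})$. Different sequences give disjoint intersections, as one sees at the first index where they differ. On each intersection, $S_b(0,y_1+\dots+y_m)>ms$. Summing over the sequences and using \eqref{slope}, we get
$$p_n^m\le\sum_{x\in\Lambda_{mn}}\P(S_b(0,x)>ms)\le(2mn+1)^de^{-\lambda ms}.$$
Take $m$th roots, let $m\to\infty$, and then let $n\to\infty$. This proves \eqref{halfspace}, and hence $\E e^{\mu Y^+}\le\lambda/(\lambda-\mu)$.

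Now let $\gamma$ be any path from $0$. Split it into $\gamma_1$ and $\gamma_2$ at a vertex $x$ where $\nu\cdot x$ is minimal. Since $\nu\cdot x\le0$, we have $S_b(\gamma)\le-T(\gamma_1)+S_b(\gamma_2)$. The path $\gamma_2$ starts at $x$ and stays in $\{y\mid\nu\cdot y\ge\nu\cdot x\}$. By Lemma \ref{lem:BK} and \eqref{laplace},
$$\E e^{\mu Y_b}\le\sum_{x\in\Z^d}\E e^{-\mu T(0,x)}\;\E e^{\mu Y^+}\le C\mu^{-d}\frac\lambda{\lambda-\mu}.\qedhere$$
\end{proof}

The maximality of $a(\lambda)$ gives two bounds in the opposite direction. They are finite-size criteria of the kind introduced by Hammersley \cite{Ham57}; compare \cite[Theorem 5.2]{Kes86} and, for polymers, \cite{CV06}.

\begin{lem}\label{lem:lower}
There are $c_1,C_1>0$ such that the following hold for $0<\lambda\le\lambda_0$, $a=a(\lambda)$ and every integer $\ell\ge1$.
\begin{enumerate}
\item[(i)] We have $\sum_{|x|_\infty=\ell}\E e^{\lambda S_a(0,x)}\ge1$.
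\item[(ii)] Let $a<b\le C_0$ and $s>0$ satisfy
\begin{equation}\label{long}
\lambda(b-a)\ell\ge C_1(1+\lambda s+\log\ell).
\end{equation}
Then there is $v\in\Lambda_\ell$ such that
$$\P\big(T_{\Lambda_\ell}(0,v)\le b\,\nu\cdot v-s\big)\ge c_1\ell^{-d}e^{-\lambda s}.$$
\end{enumerate}
\end{lem}

\begin{proof}
For the moment, let $b\ge a$ and $s\in(0,\infty]$ be arbitrary. For $x\in\Lambda_\ell$ and $r\ge0$, define
$$\varphi_x(r)=\exp\big(\lambda a\,\nu\cdot x-\lambda\max\{r,\ b\,\nu\cdot x-s-b\}\big)$$
if $|x|_\infty=\ell$ or $r\le b\,\nu\cdot x-s$, and $\varphi_x(r)=0$ otherwise. Each $\varphi_x$ is non-increasing. We claim that
\begin{equation}\label{Phi}
\Phi:=\sum_{x\in\Lambda_\ell}\E\,\varphi_x\big(T_{\Lambda_\ell}(0,x)\big)\ge1.
\end{equation}

Cut a path from $0$ to $y$ into consecutive pieces as follows. A piece is completed as soon as its displacement has supremum norm $\ell$ or its gain $S_b$ is at least $s$. This produces $m\ge|y|_\infty/\ell-1$ complete pieces, followed by a remainder whose gain $S_a$ is at most $a\sqrt d\,\ell$. The pieces are edge-disjoint, and each lies in the translate of $\Lambda_\ell$ centered at its first vertex.

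One edge increases $S_b$ by at most $b$. So a complete piece $\gamma$ with displacement $x$ satisfies $T(\gamma)\ge b\,\nu\cdot x-s-b$, and therefore $e^{\lambda S_a(\gamma)}=\varphi_x(T(\gamma))$. Summing over $m$ and over the displacements of the complete pieces, and applying Lemma \ref{lem:BK}, we obtain
$$\E e^{\lambda S_a(0,y)}\le e^{\lambda a\sqrt d\,\ell}\sum_{m\ge\max\{0,\,|y|_\infty/\ell-1\}}\Phi^m.$$
If $\Phi<1$, this is at most $C'e^{-c'|y|}$, with $c',C'>0$ independent of $y$. By \eqref{super}, the same bound holds with $C'=1$. Then \eqref{slope} holds for the slope $a+c'/\lambda$, which contradicts the maximality of $a$. This proves \eqref{Phi}. The case $s=\infty$ gives (i).

For (ii), put $r'=\max\{r,\ b\,\nu\cdot x-s-b\}$. Then
$$a\,\nu\cdot x-r'=\frac ab(b\,\nu\cdot x-r')-\frac{b-a}b\,r'\le s+b-\frac{b-a}b\,r,$$
so that
$$\varphi_x(r)\le e^{\lambda(s+b)}e^{-\lambda(b-a)r/b}.$$
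We use \eqref{laplace} with the parameter $\lambda(b-a)/b\le\lambda_0$. It shows that the terms of $\Phi$ with $|x|_\infty=\ell$ add up to at most
$$(3\ell)^d\exp\big(\lambda s+\lambda_0C_0-c_0\lambda(b-a)\ell/C_0\big).$$
By \eqref{long}, this is at most $1/2$ if $C_1$ is large enough. The remaining terms therefore give
$$\frac12\le e^{\lambda s+\lambda_0C_0}\sum_{x\in\Lambda_\ell}\P\big(T_{\Lambda_\ell}(0,x)\le b\,\nu\cdot x-s\big).$$
We take for $v$ the vertex with the largest summand.
\end{proof}

We now compare $a$ along a geometric sequence of parameters. Put
$$\rho=\Big(1+\frac1{2d}\Big)^{-1/2},\qquad\lambda_k=\rho^k\lambda_0,\qquad a_k=a(\lambda_k),\qquad\e_k=\lambda_k(a_{k+1}-a_k)\ge0.$$
The next lemma says that $\e_{k+1}$ cannot be much smaller than a fixed power of $\e_k$.

\begin{lem}\label{lem:step}
There is $M_*=M_*(d,F)$ such that for all integers $M\ge M_*$ and $k\ge0$,
$$\e_k\ge M^{-1}\ \text{ and }\ \lambda_k\ge M^{-1/4}\quad\Longrightarrow\quad\e_{k+1}\ge M^{-5d}.$$
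\end{lem}

\begin{proof}
Set
$$n=M^{5d},\qquad\ell=\lceil M(\log M)^2\rceil,\qquad b=a_{k+1},\qquad\mu=\lambda_{k+2},\qquad s=\frac{d\log n}\mu.$$
Then $e^{\mu s}=n^d$ and $e^{\lambda_ks}=n^{d+1/2}$. Suppose, for a contradiction, that $\e_{k+1}<1/n$. For $x\in\Lambda_n$ we have $\mu(a_{k+2}-b)\,\nu\cdot x\le\e_{k+1}\sqrt d\,n\le\sqrt d$. Lemma \ref{lem:lower}(i), applied with the parameter $\mu$ and the radii $1,\dots,n$, therefore gives
\begin{equation}\label{mass}
\sum_{x\in\Lambda_n}\E e^{\mu S_b(0,x)}\ge e^{-\sqrt d}\,n.
\end{equation}

Next we apply Lemma \ref{lem:lower}(ii) with the parameter $\lambda_k$. Condition \eqref{long} holds for large $M$, since its left-hand side is $\e_k\ell\ge(\log M)^2$ and its right-hand side is at most $C\log M$. We obtain $v\in\Lambda_\ell$ such that the events
$$G_x=\{T_{x+\Lambda_\ell}(x,x+v)\le b\,\nu\cdot v-s\}$$
have a common probability
\begin{equation}\label{q}
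q\ge c_1\ell^{-d}n^{-d-1/2}.
\end{equation}
Let $Z=\sum_{x\in\Lambda_n}\mathbf 1_{G_x}$. On $G_x$ we have $S_b(0,x)+s\le S_b(0,x+v)\le Y_b$. Both $\mathbf 1_{G_x}$ and $S_b(0,x)$ are non-increasing in $\tau$. By \eqref{mass} and Harris' inequality,
\begin{equation}\label{insert}
e^{-\sqrt d}\,n^{d+1}q\le\sum_{x\in\Lambda_n}\E\big[e^{\mu(S_b(0,x)+s)}\mathbf 1_{G_x}\big]\le\E\big[Ze^{\mu Y_b}\big].
\end{equation}

We bound the right-hand side by H\"older's inequality. Choose an integer $p=p(d)\ge2$ such that $p'=p/(p-1)\le\rho^{-1/2}$. Then $p'\mu\le\rho^{1/2}\lambda_{k+1}$. Since $b=a(\lambda_{k+1})$ and $Y_b\ge0$, Lemma \ref{lem:upper} gives
\begin{equation}\label{normY}
\|e^{\mu Y_b}\|_{p'}\le\E e^{p'\mu Y_b}\le C\lambda_k^{-d}\le CM^{d/4}.
\end{equation}
To estimate $Z$, split $\Lambda_n$ into residue classes modulo $(2\ell+1)\Z^d$. Within one class the events $G_x$ are independent. Thus $Z$ is a sum of $(2\ell+1)^d$ binomial variables. A binomial variable $X$ satisfies $\|X\|_p\le C(p)(1+\E X)$, because its $j$th factorial moment is at most $(\E X)^j$. Minkowski's inequality yields
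\begin{equation}\label{normZ}
\|Z\|_p\le C(\ell^d+n^dq).
\end{equation}

Insert \eqref{normY} and \eqref{normZ} into \eqref{insert}, divide by $n^dq$, and use \eqref{q}. The result is
$$n\le CM^{d/4}\Big(\frac{\ell^d}{n^dq}+1\Big)\le CM^{d/4}\ell^{2d}n^{1/2}.$$
In terms of $M$, this says that $M^{5d/2}\le CM^{9d/4}(\log M)^{4d}$. The constant $C$ depends only on $d$ and $F$, so this is false for $M\ge M_*(d,F)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Fix $k_0\ge1$ with $\lambda_{k_0}\le\delta'/(F^-+\delta)$. By Lemma \ref{lem:a}, $a_{k_0}-a_0\ge\delta/2$. Hence there is $k_*<k_0$, possibly depending on $\nu$, with $\e_{k_*}\ge\lambda_{k_0}\delta/(2k_0)$. Fix an integer
$$M_0\ge\max\Big\{M_*,\ 16,\ \frac{2k_0}{\lambda_{k_0}\delta}\Big\},$$
and put $M_k=M_0^{(5d)^k}$. These numbers do not depend on $\nu$. We have $\e_{k_*}\ge1/M_{k_*}$, and $\lambda_k\ge2^{-k}\ge M_k^{-1/4}$ for all $k$. Induction from $k_*$ with Lemma \ref{lem:step} gives
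\begin{equation}\label{eps}
\e_k\ge1/M_k\qquad\text{for all }k\ge k_0.
\end{equation}

Given a large $\ell$, let $k\ge k_0$ be the largest integer with $M_k\le\sqrt\ell$. Then $c\log\ell\le(5d)^k\le C\log\ell$. Since $\rho^{-1}=(5d)^{\kappa_0}$,
$$c(\log\ell)^{\kappa_0}\le\lambda_{k+2}^{-1}\le C(\log\ell)^{\kappa_0}.$$
We choose
$$b=a_{k+1},\qquad s=\lambda_{k+2}^{-1}\log\ell\ge c(\log\ell)^{1+\kappa_0}.$$
Lemma \ref{lem:a} gives $b\in[c_0,C_0]$ and (a). By Lemma \ref{lem:upper} and Markov's inequality,
$$\P(Y_b\ge s)\le\ell^{-1}\,\E e^{\lambda_{k+2}Y_b}\le C\ell^{-1}(\log\ell)^{d\kappa_0},$$
which gives (b).

Finally, apply Lemma \ref{lem:lower}(ii) with the parameter $\lambda_k$ and with $2s$ in place of $s$. Here $2\lambda_ks=(2+1/d)\log\ell$, while $\e_k\ell\ge\sqrt\ell$ by \eqref{eps}. So \eqref{long} holds for large $\ell$. We obtain $v\in\Lambda_\ell$ for which the probability in (c) is at least $c_1\ell^{-d-2-1/d}\ge\ell^{-d-3}$.
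\end{proof}

\section{Proof of Theorem \ref{thm2}}
The bound \eqref{general}, say with $\beta=1/4$, requires only $\E\tau_e<\infty$. It remains to estimate its last term, which we do as in \cite[Section 3]{Nak}.

Let $t$ be large and $|x|\le2\zeta t$. We may assume that $[x]\ne0$. There are $2d$ edge-disjoint paths $\gamma_1,\dots,\gamma_{2d}$ from $0$ to $[x]$, each with at most $|[x]|_1+8$ edges \cite[p.~135]{Kes86}. By \eqref{zeta}, $\E T(\gamma_j)\le t/2$. The Marcinkiewicz--Zygmund inequality gives
$$\E|T(\gamma_j)-\E T(\gamma_j)|^{2m}\le Ct^m,$$
where $C$ may now depend on $m$. By independence and Markov's inequality,
$$\P(T(0,x)>t)\le\prod_{j=1}^{2d}\P\big(T(\gamma_j)-\E T(\gamma_j)>t/2\big)\le Ct^{-2dm}.$$
Together with \eqref{general}, this proves the theorem.\qed

\section{Proof of Theorem \ref{thm3}}
Following \cite{Nak2}, we work in a direction where $\B_d$ touches its inscribed ball, so that detours of width $\sqrt n$ are cheap. We then lead a path through one of the gains given by Lemma \ref{lem:key}. We use Kesten's variance bound \cite[Theorem 1]{Kes93}: if $\E\tau_e^2<\infty$ and $F(0)<p_c(d)$, then $\Var T(0,x)\le C|x|_1$ for all $x\in\Z^d$.

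Let $f$ be the maximum in the statement. Let $\nu$ maximize $g$ on $\Sp$, and put $g_*=g(\nu)$, so that $g(y)\le g_*|y|$ for all $y$. Suppose that $y\in\Z^d$ lies within distance $2\sqrt n$ of the line $\R\nu$ and that $n/4\le\nu\cdot y\le3n/4$. Then $|y|\le\nu\cdot y+8\le n$ for large $n$, and hence
\begin{equation}\label{tube}
\E T(0,y)\le g_*\,\nu\cdot y+f+C.
\end{equation}

Put $x=[n\nu]$ and $\ell=[n^{1/(4d+6)}]$, and take $b,s,v$ from Lemma \ref{lem:key}. Let $I$ be the set of $y\in(2\ell+1)\Z^d$ which lie within distance $\sqrt n$ of $\R\nu$ and satisfy $n/3\le\nu\cdot y\le2n/3$. For $y\in I$, let
$$G_y=\{T_{y+\Lambda_\ell}(y,y+v)\le b\,\nu\cdot v-2s\},$$
and let $Z=\sum_{y\in I}\mathbf 1_{G_y}$. These events are independent. Therefore $\Var Z\le\E Z$, and by Lemma \ref{lem:key}(c),
$$\E Z\ge c\,n^{(d+1)/2}\ell^{-2d-3}\ge cn.$$

Since $G_y$ is non-empty, $\nu\cdot v>0$, and so Lemma \ref{lem:key}(a) gives $b\,\nu\cdot v\le g_*\,\nu\cdot v$. The event $G_y$ is decreasing. By Harris' inequality, conditioning on it does not increase the mean of a passage time. Both $y$ and $x-y-v$ satisfy \eqref{tube}. Thus
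\begin{align*}
\E[T(0,x)\mid G_y]&\le\E T(0,y)+g_*\,\nu\cdot v-2s+\E T(y+v,x)\\
&\le g_*\,\nu\cdot x+2f-2s+C\\
&\le\E T(0,x)+2f-2s+C,
\end{align*}
where the last step uses $g_*\,\nu\cdot x\le g(x)+C\le\E T(0,x)+C$. Multiply by $\P(G_y)$, sum over $y\in I$, and divide by $\E Z$. By the Cauchy--Schwarz inequality and the variance bounds,
$$2f-2s+C\ge\frac{\operatorname{Cov}(T(0,x),Z)}{\E Z}\ge-\Big(\frac{\Var T(0,x)}{\E Z}\Big)^{1/2}\ge-C.$$
Hence $f\ge s-C\ge c(\log n)^{1+\kappa_0}$ for large $n$. Since $\kappa_0>\kappa$, the theorem follows.\qed

\end{document}
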